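# The zeros of the Rudin–Shapiro polynomials on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdélyi deduced from Rodgers's proof of Saffari's conjecture that the Rudin–Shapiro polynomials $P_k$ and $Q_k$, of degree $n-1=2^k-1$, have $o(n)$ zeros on the unit circle. We give a short proof of a sharper statement: each has no such zero if $k$ is even and exactly one if $k$ is odd. This answers a question of Erdélyi. The proof uses the defining recursion and a 2-adic absolute value, and needs nothing about the distribution of the values. We also reprove, without Saffari's conjecture, Erdélyi's theorem that a positive proportion of the zeros lie within $O(1/n)$ of the unit circle.

## 1. Introduction and Notation

We write $D$ for the open unit disk and $\partial D$ for its boundary. Zeros are always counted with multiplicity. For a trigonometric polynomial $S$ we put
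$$\|S\|:=\left(\frac1{2\pi}\int_0^{2\pi}|S(t)|^2\,dt\right)^{1/2}.$$

The Rudin–Shapiro polynomials, which go back to Golay [G-51] and Shapiro [S-51], are given by $P_0:=Q_0:=1$ and
$$P_{k+1}(z):=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z):=P_k(z)-z^{2^k}Q_k(z). \tag{1.1}$$
Throughout, $n:=2^k$. Thus $P_k$ and $Q_k$ have degree $n-1$ and coefficients $\pm1$, and (1.1) gives
$$|P_k(z)|^2+|Q_k(z)|^2=2n,\qquad z\in\partial D. \tag{1.2}$$

Brillhart, Lomont, and Morton [BL-76] showed that no root of unity other than $\pm1$ is a zero of $P_k$ or $Q_k$. For the whole circle, Erdélyi [E-20, Theorem 2.1] proved the following.

**Theorem 1.1 (Erdélyi).** *The number of zeros of $P_k$, and of $Q_k$, on $\partial D$ is $o(n)$ as $k\to\infty$.*

His proof, the only one we know of, has two ingredients. A local bound for the number of zeros of a trigonometric polynomial shows that $\varepsilon n$ zeros on $\partial D$ would force $|P_k|^2\le 2\alpha n$ on a set of measure at least $c\varepsilon\sqrt\alpha$, for every $\alpha\in(0,1)$. Saffari's conjecture says that this measure tends to $2\pi\alpha$, which is a contradiction for small $\alpha$. Most of the work lies in that conjecture, which Rodgers [R-17] proved using the irreducible representations of $SU(2)$.

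The proof below uses neither ingredient. We rewrite (1.1) as a recursion for points on the unit sphere and follow the powers of $2$ in their coordinates through two short inductions.

The only outside fact needed is that every number field $L$ has an absolute value $|\cdot|_2$ with
$$|2|_2=\tfrac12,\qquad |ab|_2=|a|_2|b|_2,\qquad |a+b|_2\le\max\{|a|_2,|b|_2\}.$$
Any prime ideal dividing $2$ provides one; see [N-99, Chapter II]. The last inequality is an equality when $|a|_2\ne|b|_2$. We call $a\in L$ *2-integral* if $|a|_2\le1$. The 2-integral elements form a ring.

The method has several precedents. The spherical coordinates are the usual Bloch sphere coordinates, applied to the unitary matrix product studied in [R-17]. The corresponding recursions for correlations are well known; see [KL-21], for instance. Radin and Sadun [RS-99] used non-integral matrix entries to rule out relations among rotations of finite order. The pattern (3.5) below, in which two coordinates carry the largest denominator and the third does not, appears for such rotations in the work of Forest, Gosset, Kliuchnikov, and McKinnon [FG-15]. Our rotations need not have finite order, and we use instead the fact that the angle doubles at each step. Reduction modulo $2$ also proves Mercer's theorem [M-06] that skew-reciprocal polynomials with coefficients $\pm1$ do not vanish on $\partial D$. That theorem does not cover $P_k$ and $Q_k$; see [E-23, Section 6].

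## 2. New Results

**Theorem 2.1.** *If $k$ is even, then $P_k$ and $Q_k$ have no zeros on $\partial D$. If $k$ is odd, then the only zero of $P_k$ on $\partial D$ is $-1$, the only zero of $Q_k$ on $\partial D$ is $1$, and both zeros are simple.*

This contains Theorem 1.1, with $1$ in place of $o(n)$. It also gives an affirmative answer to Problem 2.13 of [E-20], restated as Problem 5.1 in [E-23]. The complete proof consists of Lemmas 3.1–3.3 and the first proof in Section 4.

The same recursion gives an explicit form of [E-20, Theorem 2.7], whose original proof also rests on Saffari's conjecture.

**Theorem 2.2.** *For every $k\ge1$, each of $P_k$ and $Q_k$ has at least $n/3200$ zeros in the annulus*
$$\left\{z\in\mathbb C:\ 1-\frac{3200}{n}<|z|<1+\frac{3200}{n}\right\}.$$

We have not optimized the constants. We do not revisit the level-crossing estimates of [E-20, Theorems 2.3–2.6].

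## 3. Lemmas

For $j\ge0$ define real trigonometric polynomials in $t$ by
$$c_j:=\cos(2^jt),\qquad s_j:=\sin(2^jt),$$
$$x_j+iy_j:=\frac{P_j(e^{it})\,\overline{Q_j(e^{it})}}{2^{j}},\qquad u_j:=\frac{|P_j(e^{it})|^2-|Q_j(e^{it})|^2}{2^{j+1}}.$$
Then $(x_0,y_0,u_0)=(1,0,0)$, and
$$c_{j+1}=2c_j^2-1,\qquad s_{j+1}=2s_jc_j. \tag{3.1}$$

The first lemma expresses (1.1) in these coordinates.

**Lemma 3.1.** *For every $j\ge0$,*
$$x_{j+1}=u_j,\qquad y_{j+1}=s_jx_j-c_jy_j,\qquad u_{j+1}=c_jx_j+s_jy_j, \tag{3.2}$$
*and conversely*
$$u_j=x_{j+1},\qquad y_j=s_ju_{j+1}-c_jy_{j+1},\qquad x_j=c_ju_{j+1}+s_jy_{j+1}. \tag{3.3}$$
*In particular, $(x_1,y_1,u_1)=(0,s_0,c_0)$, and $x_j^2+y_j^2+u_j^2=1$ for every $j$.*

The second lemma will exclude nonreal zeros $e^{it}$ at which $\cos t$ and $\sin t$ are 2-integral.

**Lemma 3.2.** *For every $k\ge1$ there is a polynomial $F_k\in\mathbb Z[X,Y]$ such that*
$$y_k(t)=\bigl(1+2F_k(\cos t,\sin t)\bigr)\sin t,\qquad t\in\mathbb R.$$

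The third lemma will show that $\cos t$ and $\sin t$ are 2-integral at every zero.

**Lemma 3.3.** *Let $k\ge1$. Fix $t\in\mathbb R$ such that $c_0$ and $s_0$ are algebraic, and fix an absolute value $|\cdot|_2$ on $\mathbb Q(c_0,s_0)$ as in Section 1. If $x_k,y_k,u_k$ are 2-integral, then so are $c_0$ and $s_0$.*

*Proof of Lemma 3.1.* Evaluate all polynomials at $e^{it}$, and put $w:=c_j+is_j$. By (1.1),
$$P_{j+1}\overline{Q_{j+1}}=|P_j|^2-|Q_j|^2+2i\operatorname{Im}\bigl(w\overline{P_j}Q_j\bigr),$$
$$|P_{j+1}|^2-|Q_{j+1}|^2=4\operatorname{Re}\bigl(w\overline{P_j}Q_j\bigr).$$
Hence
$$x_{j+1}=u_j,\qquad u_{j+1}+iy_{j+1}=w\,(x_j-iy_j), \tag{3.4}$$
which is (3.2). Multiplying the second identity by $\overline w$ gives (3.3). Taking moduli in it shows that $x_j^2+y_j^2+u_j^2$ does not depend on $j$. ∎

*Proof of Lemma 3.2.* Let $A$ be the ring of functions $\mathbb Z[\cos t,\sin t]$. By (3.1) and (3.2), it contains every $c_j,s_j,x_j,y_j,u_j$. For $j\ge1$, (3.1) also gives $s_j\in2s_0A$ and $-c_j\in1+2A$. Now $y_1=s_0$, and if $y_j\in s_0(1+2A)$ for some $j\ge1$, then
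$$y_{j+1}=s_jx_j-c_jy_j\in s_0(1+2A).$$
The lemma follows by induction. ∎

*Proof of Lemma 3.3.* Since $c_j^2+s_j^2=1$, for each $j$ either $c_j$ and $s_j$ are both 2-integral, or $|c_j|_2=|s_j|_2>1$.

Suppose that $c_0$ is not 2-integral. Let $m$ be the largest index in $\{1,\dots,k\}$ for which $c_{m-1}$ is not 2-integral. Then $c_j$ and $s_j$ are 2-integral for $m\le j<k$. Applying (3.3) from level $k$ down to level $m$, we find that $y_m$ is 2-integral.

By (3.1), if $c_j$ is 2-integral then so is $c_{j+1}$. Therefore $|c_j|_2=|s_j|_2>1$ for all $j<m$. We claim that
$$|x_j|_2<|y_j|_2=|u_j|_2=|c_0c_1\cdots c_{j-1}|_2,\qquad 1\le j\le m. \tag{3.5}$$
This holds for $j=1$ because $(x_1,y_1,u_1)=(0,s_0,c_0)$. If it holds for some $j<m$, then the terms containing $y_j$ strictly dominate both sums in (3.2). Thus
$$|y_{j+1}|_2=|u_{j+1}|_2=|c_j|_2\,|y_j|_2>|y_j|_2=|u_j|_2=|x_{j+1}|_2,$$
which proves the claim. Taking $j=m$ gives $|y_m|_2>1$, a contradiction. ∎

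The remaining two lemmas are needed only for Theorem 2.2. The first uses the orthogonality behind Littlewood's evaluation of the fourth moment of $P_k$ in [L-68].

**Lemma 3.4.** *For every $k\ge1$ we have $\|u_k'\|\ge n/20$.*

The second is an averaged form of Erdélyi's idea [E-20, Theorem 2.8] that the modulus can change quickly only near a zero.

**Lemma 3.5.** *Let $f\ne0$ be a polynomial of degree at most $n$, and suppose that $R(t):=|f(e^{it})|^2\le M$ for all real $t$. Then*
$$\|R'\|^2\le M^2\sum_{\zeta}\min\left\{n,\frac1{\bigl|1-|\zeta|\bigr|}\right\},$$
*where $\zeta$ runs over the zeros of $f$, and $1/0:=\infty$.*

*Proof of Lemma 3.4.* Since $u_1=\cos t$, we may assume that $k\ge2$. The degrees of $x_j,y_j,u_j$ are less than $2^j$. So, by (3.4), $g:=u_{j+1}+iy_{j+1}$ has only positive frequencies, and hence $g^2$ and $(g')^2$ have mean zero. Together with $u_0=y_0=0$, this gives
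$$\|u_j\|=\|y_j\|,\qquad \|u_j'\|=\|y_j'\|,\qquad \|x_j\|^2+2\|y_j\|^2=1,\qquad j\ge0.$$

Put $x:=x_{k-1}=u_{k-2}$ and $y:=y_{k-1}$. Then $\|x\|^2=\|y_{k-2}\|^2\le1/2$, and therefore $\|y\|\ge1/2$. As $x$ has degree less than $n/4$, Parseval's formula gives $\|x'\|\le n/(4\sqrt2)$. Differentiating (3.4), we get
$$\operatorname{Re}\bigl(e^{-int/2}(u_k'+iy_k')\bigr)=x'+\frac n2\,y.$$
Consequently
$$\sqrt2\,\|u_k'\|=\|u_k'+iy_k'\|\ge\frac n2\|y\|-\|x'\|\ge\frac n4\left(1-\frac1{\sqrt2}\right),$$
so $\|u_k'\|\ge(\sqrt2-1)n/8>n/20$. ∎

*Proof of Lemma 3.5.* Put $g_\zeta(t):=f(e^{it})/(e^{it}-\zeta)$, a polynomial in $e^{it}$ of degree less than $n$. Wherever $R\ne0$,
$$(R')^2-RR''=-R^2(\log R)''=-2R^2\sum_\zeta\operatorname{Re}\frac{\zeta e^{it}}{(e^{it}-\zeta)^2}\le2M\sum_\zeta|\zeta|\,|g_\zeta|^2.$$
Integration by parts shows that the left side has mean $2\|R'\|^2$. It therefore suffices to prove, for each zero $\zeta=re^{i\theta}$ with $r>0$, that
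$$r\|g_\zeta\|^2\le M\min\{n,\,1/|1-r|\}.$$

For $r\ne1$ the mean of $|e^{it}-\zeta|^{-2}$ is $1/|1-r^2|$, so
$$r\|g_\zeta\|^2\le \frac{Mr}{|1-r^2|}\le \frac M{|1-r|}.$$

For the other bound, note that $\|g_\zeta\|^2$ is the average of $|g_\zeta|^2$ over the $n$ equally spaced points $t_l:=\theta+l\pi/n$, where $l$ is odd and $-n<l\le n$. At these points
$$|e^{it_l}-\zeta|^2\ge4r\sin^2\frac{l\pi}{2n}\ge\frac{4rl^2}{n^2}.$$
Hence
$$r\|g_\zeta\|^2\le\frac{Mn}4\sum_{l\in\mathbb Z,\ l\text{ odd}}\frac1{l^2}=\frac{\pi^2}{16}Mn<Mn,$$
as required. ∎

## 4. Proofs of the Theorems

*Proof of Theorem 2.1.* The case $k=0$ is trivial. Let $k\ge1$, and let $z=e^{it_0}$ be a zero of $P_kQ_k$ on $\partial D$. Then $z$ is algebraic, and hence so are $\cos t_0$ and $\sin t_0$.

At $t_0$ we have $x_k=y_k=0$, and so $u_k=\pm1$ by Lemma 3.1. By Lemma 3.3, $\cos t_0$ and $\sin t_0$ are 2-integral. Thus $|2F_k(\cos t_0,\sin t_0)|_2\le1/2$, and
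$$\lambda:=1+2F_k(\cos t_0,\sin t_0)\ne0.$$
Lemma 3.2 gives $0=y_k(t_0)=\lambda\sin t_0$, so $z=\pm1$. It then also gives $y_k'(t_0)=\lambda\cos t_0\ne0$. Since $|y_k(t)|\le|P_k(e^{it})Q_k(e^{it})|$ for all real $t$, the zero of $P_kQ_k$ at $z$ is simple.

It remains to recall the values at $z=\pm1$. There $z^{2^j}=1$ for $j\ge1$, so (1.1) gives
$$(P_{j+2},Q_{j+2})=2(P_j,Q_j),\qquad j\ge1.$$
The pair $(P_1,Q_1)$ equals $(2,0)$ at $1$ and $(0,2)$ at $-1$, which settles odd $k$. The pair $(P_2,Q_2)$ equals $(2,\pm2)$ at $\pm1$, which settles even $k$. ∎

*Proof of Theorem 2.2.* Let $f$ be $P_k$ or $Q_k$, and let $N$ be the number of its zeros in the annulus. By (1.2),
$$R(t):=|f(e^{it})|^2=n\bigl(1\pm u_k(t)\bigr)\le2n.$$
There are fewer than $n$ zeros outside the annulus, and each satisfies $\bigl|1-|\zeta|\bigr|\ge3200/n$. Lemmas 3.4 and 3.5 therefore give
$$\frac{n^4}{400}\le\|R'\|^2\le4n^2\left(Nn+\frac{n^2}{3200}\right).$$
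Hence $N\ge n/1600-n/3200=n/3200$. ∎
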